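\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\parskip=\medskipamount
\newcommand{\cD}{{\cal D}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cK}{{\cal K}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bG}{{\bf G}}
\newcommand{\al}{\alpha}
\newcommand{\ad}{{\dot\alpha}}
\newcommand{\bd}{{\dot\beta}}
\newcommand{\gd}{{\dot\gamma}}
\newcommand{\dd}{{\dot\delta}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Db}{\bar\Delta}
\newcommand{\cc}{{\rm c.c.}}

\begin{document}

\begin{center}
{\Large\bf Massless and massive $\cN=2$ supergravity\\[2mm]
on arbitrary on-shell backgrounds}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The linearized superfield action of minimal $\cN=2$ supergravity with a tensor compensator is known in Minkowski and anti-de Sitter superspace. We construct it around an arbitrary solution of pure $\cN=2$ supergravity, with or without a cosmological term, and derive its massive extensions. They are off-shell actions for the long (non-BPS) massive spin-2 multiplet with finitely many auxiliary fields, and they imply the irreducibility constraints on every such background. One version is the massless action plus Fierz-Pauli-type mass terms. Another contains only the real gravitational superfield and one chiral scalar. We prove that the gravitational superfield alone does not suffice, however many derivatives are allowed. At the partially massless value of the mass we find an action with a new gauge invariance, whose parameter is an off-shell vector multiplet.
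\end{abstract}

\tableofcontents

\section{Introduction}

The Einstein action can be linearized around any Einstein space. Adding the Fierz-Pauli term \cite{FP} then gives a massive spin-2 field whose transversality and trace constraints hold on that space \cite{BGKPe}. At one value of the mass the trace constraint is replaced by the partially massless gauge invariance \cite{DN}.

For $\cN=1$ supersymmetry much of this picture is well developed. The background field expansion of superfield supergravity was given in \cite{GS81}. Several off-shell actions exist for the massive spin-2 multiplet \cite{BGLP,GSS,BGKP,GKTM}. Its leading coupling to supergravity was found in \cite{BCDL}, and its partially massless version in \cite{GHR}.

Less is known for $\cN=2$. Butter and Kuzenko \cite{BK1} linearized the supergravity formulation of \cite{deWPV} around Minkowski superspace, in terms of a real scalar $\bH$, a vector multiplet and a tensor multiplet. They left two problems open: the extension to anti-de Sitter (AdS) superspace, and the construction of massive extensions. They solved the first in \cite{BK2}. Both backgrounds have vanishing super-Weyl tensor, and so does the flat background of the harmonic superspace actions \cite{Zupnik,BIZ}.

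On the second problem, Zaigraev \cite{Z1,Z2} has recently obtained off-shell actions for massive $\cN=2$ multiplets of spin two and higher by Kaluza-Klein reduction in flat space. These are short (BPS) multiplets with a central charge. The multiplet without central charge is long, with $24+24$ states of spins
\begin{equation}\label{content}
(2)\oplus 4\,(\tfrac32)\oplus 6\,(1)\oplus 4\,(\tfrac12)\oplus (0)~.
\end{equation}
It has a flat-space component Lagrangian with on-shell supersymmetry \cite{Zinoviev}. Partially massless $\cN=2$ multiplets have been classified as representations \cite{BGHR}. To our knowledge, no off-shell superfield action was available in either case.

Here we take an \emph{arbitrary} solution of pure $\cN=2$ supergravity, with cosmological constant $-3s^2$, and obtain on it:
\begin{itemize}
\item[(i)] the gauge-invariant linearized action (\ref{S0}), which contains those of \cite{BK1,BK2} as special cases;
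\item[(ii)] its massive deformation (\ref{SI}), for every real $m^2\neq 0,-2s^2$;
\item[(iii)] for $m^2>0$, a massive action (\ref{SII}) with a single auxiliary chiral scalar;
\item[(iv)] for $m^2=-2s^2\neq0$, a partially massless action (\ref{SPM}).
\end{itemize}
We also show that, already in flat superspace, no massive action exists without auxiliary superfields.

Section 2 describes the backgrounds and collects the operator identities we need. The massless action is constructed in section 3, the massive ones in section 4, and the partially massless one in section 5. Section 6 discusses the results and their limits. The identities are proved in the appendix.

\section{On-shell backgrounds}

\subsection{Geometry}

We use the superspace of \cite{KLRT} and its conventions, in particular $\ve^{12}=\ve_{21}=1$, $M_{\al\beta}\psi_\gamma=\ve_{\gamma(\al}\psi_{\beta)}$ and $J_{kl}\psi^i=-\delta^i_{(k}\psi_{l)}$. Gauge the background vector compensator to unity. The supergravity equations then make the background tensor compensator a covariantly constant real unit isovector $n^{ij}$. They also set the torsions $G_{\al\ad}$ and $Y_{\al\beta}$ to zero and give $S^{ij}=\bar S^{ij}=s\,n^{ij}$, with $s$ a real constant. This is shown in section 2.3 of \cite{BK2}, where $s=-\xi$, by an argument that does not involve the super-Weyl tensor $W_{\al\beta}$. The algebra of \cite{KLRT} becomes
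\begin{subequations}\label{alg}
\begin{align}
\{\cD^i_\al,\cD^j_\beta\}&=4S^{ij}M_{\al\beta}
+2\ve_{\al\beta}\ve^{ij}\big(S^{kl}J_{kl}+\bar W^{\gd\dd}\bar M_{\gd\dd}\big)~,\\
\{\bar\cD^i_\ad,\bar\cD^j_\bd\}&=-4S^{ij}\bar M_{\ad\bd}
-2\ve_{\ad\bd}\ve^{ij}\big(S^{kl}J_{kl}+W^{\gamma\delta}M_{\gamma\delta}\big)~,\\
\{\cD^i_\al,\bar\cD_{\ad j}\}&=-2i\,\delta^i_j\,\cD_{\al\ad}~,
\end{align}
\end{subequations}
and its Bianchi identities (eqs.\ (2.9) there) reduce to
\begin{equation}\label{DW}
\bar\cD^i_\ad W_{\al\beta}=0~,\qquad \cD^{\al i}W_{\al\beta}=0~.
\end{equation}
Nothing else about the background is used. In particular, it need not have any Killing spinors. For $W_{\al\beta}=0$ it is Minkowski superspace ($s=0$) or AdS superspace of radius $1/|s|$.

\subsection{Operator identities}

We write isotriplets as three-vectors, $X\cdot Y=X^IY^I:=\frac12X^{ij}Y_{ij}$, so that $n\cdot n=1$. Define
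\begin{equation}
d^{ij}:=\tfrac14\cD^{\al(i}\cD^{j)}_\al~,\qquad A^I:=d^I+s\,n^I~,\qquad
t:=n\cdot d~,\qquad N:=n\cdot A=t+s~,
\end{equation}
and their conjugates, built from $\bar d^{ij}=\frac14\bar\cD^{(i}_\ad\bar\cD^{j)\ad}$. The symbols $\int$ and $\int_c$ denote the full and chiral superspace integrals, densities included. The operators just defined can be integrated by parts without a change of sign.

Below, $U$ is an arbitrary complex scalar and $\phi$ is a chiral scalar, so that $\bar A^I\phi=s\,n^I\phi$. The chiral projector $\Db$ \cite{KTM} obeys $\int\phi\,U=\int_c\phi\,\Db U$. In appendix A.2 we show that
\begin{subequations}\label{prod}
\begin{align}
A^IA^JU&=s\,n^JA^IU+\tfrac12\delta^{IJ}\Delta U~,&
\Delta U&=2tNU=\tfrac23\,d\cdot A\,U~,\label{AA}\\
\bar A^IA^J\phi&=s\,n^JA^I\phi+\tfrac12\delta^{IJ}K\phi~,&
K\phi&:=2\bar tN\phi=\tfrac23\,\bar d\cdot A\,\phi~.\label{AbA}
\end{align}
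\end{subequations}
The operator $K$ preserves chirality and is symmetric with respect to $\int_c$. In flat superspace it equals $\Box$.

With $\phi$ we associate a tensor multiplet and a chiral scalar,
\begin{equation}
G^I(\phi):=A^I\phi+\bar A^I\bar\phi~,\qquad
\omega(\phi):=\tfrac13\,\bar d\cdot G(\phi)=\tfrac12\big(K\phi+\Db\bar\phi\big)~.
\end{equation}
Both are linear over the reals. Eqs.\ (\ref{prod}) and $\Db=2\bar N\bar t$ imply
\begin{subequations}\label{useful}
\begin{gather}
A^I\big(n\cdot G(\phi)\big)=s\,G^I(\phi)+n^I\,\overline{\omega(\phi)}~,\label{AnG}\\
\Db N\phi=sK\phi~,\qquad \Db\big(n\cdot G(\phi)\big)=2s\,\omega(\phi)~.\label{DnG}
\end{gather}
\end{subequations}

A chiral scalar $\Lambda$ is \emph{reduced} if $A^I\Lambda=\bar A^I\bar\Lambda$, that is, if it is the field strength of a vector multiplet. Contracting this condition with $\bar d^I$ gives
\begin{equation}\label{red}
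\omega(\Lambda)=K\Lambda=\Db\bar\Lambda~,\qquad \omega(i\Lambda)=0~.
\end{equation}
The superfields $\omega(\phi)$ and $\Db A\cdot V$, with $V^I$ any real triplet, are reduced (appendix A.4).

\section{The linearized $\cN=2$ supergravity action}

The dynamical variables are those of \cite{BK1,BK2}: the real gravitational superfield $\bH$, Mezincescu's real prepotential $\bV^I$ \cite{Mez}, and a chiral scalar $\Psi$. The linearized compensators are
\begin{equation}
\bW=\Db\,A\cdot\bV~,\qquad \bG^I=G^I(\Psi)~.
\end{equation}
Up to normalization, the gauge transformations postulated in \cite{BK2} are
\begin{equation}\label{gauge}
\delta\bH=A\cdot\Omega+\bar A\cdot\bar\Omega~,\qquad
\delta\bV^I=-\Omega^I-\bar\Omega^I~,\qquad
\delta\Psi=\Db(n\cdot\bar\Omega)~,
\end{equation}
with $\Omega^I$ complex and unconstrained. As in \cite{BK1,BK2}, we construct the quadratic action by demanding invariance under (\ref{gauge}). The result is
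\begin{align}\label{S0}
S_0={}&\frac12\int\bH\,\cO\,\bH+\int\bH\big(n\cdot\bG-\bW-\bar\bW\big)\notag\\
&+\Big\{\int_c\Big(-\frac14\bW^2-\frac12\Psi\,\omega(\Psi)+s\,\Psi\bW\Big)+\cc\Big\}~,
\end{align}
where
\begin{subequations}
\begin{align}
\cO&:=\Box_W-\{d^I,\bar d^I\}-\{t,\bar t\}-2s\,(t+\bar t)-\Delta-\Db~,\label{O}\\
\Box_W&:=\cD^a\cD_a+\tfrac14W^{\al\beta}\cD^i_\al\cD_{\beta i}
+\tfrac14\bar W_{\ad\bd}\bar\cD^\ad_i\bar\cD^{\bd i}~.\label{boxW}
\end{align}
\end{subequations}
The operator $\cO$ is real, and it is symmetric because of (\ref{DW}). Its essential property, proved in appendix A.3, is
\begin{equation}\label{master}
A^I\cO\,U=-A^I\Db U-\bar A^I\Delta U-n^I\Delta\bar NU~.
\end{equation}

To verify gauge invariance, compute the variational derivatives of $S_0$:
\begin{subequations}\label{E}
\begin{align}
E_H&=\cO\bH+n\cdot\bG-\bW-\bar\bW~,\\
E_V^I&=-A^I\bW+s\,\bG^I-A^I\Db\bH-\bar A^I\Delta\bH~,\\
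E_\Psi&=-\omega(\Psi)+s\,\bW+\Db N\bH~.
\end{align}
\end{subequations}
Note that each term in $E_\Psi$ is reduced. By (\ref{AnG}),
\[
A^IE_H=A^I\cO\bH-A^I\bW+s\,\bG^I+n^I\big(\overline{\omega(\Psi)}-s\bar\bW\big)~.
\]
Inserting (\ref{master}) gives the Noether identity
\begin{equation}\label{noether}
A^IE_H=E_V^I-n^I\bar E_\Psi~.
\end{equation}
The variation of $S_0$ under (\ref{gauge}) is $\int\Omega^I(A^IE_H-E^I_V+n^I\bar E_\Psi)+\cc$, so it vanishes.

For $W_{\al\beta}=0$ we recover the AdS action of \cite{BK2},\footnote{In the notation of \cite{BK2} our tensor kinetic term is $\frac12\Psi\hat{\mathbb W}$. The coefficient $\frac12$ is required by (\ref{noether}), whose proof does not rely on \cite{BK2}.} and setting also $s=0$ gives the main result of \cite{BK1}. The only non-minimal coupling needed on a general background is the one in (\ref{boxW}).

\section{Massive extensions}

\subsection{Setup}

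We seek actions whose equations of motion eliminate all superfields other than $\bH$ and impose
\begin{equation}\label{shell}
A^I\bH=\bar A^I\bH=0~,\qquad (\Box_W-m^2)\bH=0~.
\end{equation}
In flat superspace the first two conditions are those of the conformal supercurrent \cite{Sohnius,HST}. They select the superspin-1 part of $\bH$ \cite{SG}, so (\ref{shell}) describes the multiplet (\ref{content}).

On any background the constraints give $d^I\bH=\bar d^I\bH=-s\,n^I\bH$ and $\Delta\bH=\Db\bH=0$. Hence
\begin{equation}\label{OH}
\cO\bH=(\Box_W-2s^2-2s^2+4s^2)\bH=\Box_W\bH~.
\end{equation}
Eq.\ (\ref{master}) now shows that $\Box_W\bH$ obeys the same constraints as $\bH$. The wave equation is therefore compatible with them.

In AdS, $m$ is the Fierz-Pauli mass of the spin-2 field. Indeed, the scalar and the spin-2 member of the multiplet have the same lowest energy $E_0$ \cite{BGHR}, and for both the mass formula is $m^2=s^2E_0(E_0-3)$.

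\subsection{Case I: Fierz-Pauli mass terms}

In the $\cN=1$ models of \cite{GSS,BGKP}, the prepotential of the compensator receives a mass term along with the gravitational superfield. We adopt this idea. For $\Psi$ the mass term is that of the massive tensor multiplet \cite{HST}. For $\bW$ we use the topological coupling \cite{Siegel} to a further tensor multiplet $L^I=G^I(\chi)$, with $\chi$ chiral. Thus
\begin{equation}\label{SI}
S_{\rm I}=S_0-\frac{m^2}{2}\int\bH^2
+\Big\{\int_c\Big(\frac\mu2\Psi^2+\chi\bW-\rho\,\chi\,\omega(\chi)\Big)+\cc\Big\}~,
\end{equation}
with real constants $m^2\neq0$, $\mu\neq0$ and $\rho$. The action retains the gauge freedom of $\bV^I$ and is invariant under $\delta\chi=i\Lambda$ with $\Lambda$ reduced.

With $x:=\omega(\chi)$, the equations of motion are
\begin{equation}\label{eomI}
E_H=m^2\bH~,\qquad E_V^I=-L^I~,\qquad E_\Psi=-\mu\Psi~,\qquad \bW=2\rho\,x~.
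\end{equation}
The third shows that $\Psi$ is reduced. The identity (\ref{noether}) becomes
\begin{equation}\label{conI}
m^2A^I\bH=-L^I+\mu\,n^I\bar\Psi~.
\end{equation}
Contract (\ref{conI}) with $\frac23d^I$ and conjugate; then contract it with $n^I$ and apply $\Db$. By (\ref{AA}), (\ref{DnG}) and (\ref{red}) this gives
\begin{equation}
m^2\Db\bH=-2x~,\qquad m^2\Db N\bH=-2s\,x+\mu K\Psi~.
\end{equation}
These relations remove $\bH$ from the second and third equations in (\ref{eomI}). The second becomes
\begin{equation}\label{LI}
L^I=2\big(\rho-2m^{-2}\big)A^Ix-2s\,A^I\Psi~.
\end{equation}
Contracting it with $\frac13\bar d^I$ and adjoining the third, we find
\begin{equation}\label{system}
\begin{pmatrix}
1-(\rho-2m^{-2})K & sK\\[1mm]
2s\,(\rho-m^{-2}) & \mu+(\mu m^{-2}-1)K
\end{pmatrix}
\begin{pmatrix}x\\ \Psi\end{pmatrix}=0~.
\end{equation}
The entries commute, so $x$ and $\Psi$ are annihilated by the determinant
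\begin{align}
\mu&+\Big[\mu m^{-2}-1-\mu(\rho-2m^{-2})-2s^2(\rho-m^{-2})\Big]K\notag\\
&-(\rho-2m^{-2})(\mu m^{-2}-1)K^2~.
\end{align}
It is a non-zero constant precisely when $m^2\neq-2s^2$ and one of the following holds:
\begin{subequations}\label{branches}
\begin{align}
\mu&=m^2~,&\rho&=\frac{2\,(m^2+s^2)}{m^2\,(m^2+2s^2)}~;\label{br1}\\
\mu&=m^2+2s^2~,&\rho&=\frac{2}{m^2}~.\label{br2}
\end{align}
\end{subequations}

For either choice $x=\Psi=0$. Then $\bW=0$, and $L^I=0$ by (\ref{LI}), so $\bV^I$ and $\chi$ are pure gauge. Eq.\ (\ref{conI}) gives $A^I\bH=0$, and by (\ref{OH}) the first equation in (\ref{eomI}) is the wave equation. Conversely, (\ref{shell}) with $\Psi=\bW=L^I=0$ solves (\ref{eomI}). \emph{The equations of motion of (\ref{SI}), (\ref{branches}) are thus equivalent to (\ref{shell}) on every background (\ref{alg}).}

The two choices coincide for $s=0$. The first is a deformation of the massless theory for every $s$: after rescaling $\chi\to m\chi$, its limit $m\to0$ is $S_0$ plus a decoupled tensor multiplet.

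\subsection{Case II: A single auxiliary chiral scalar}

For $m>0$ both $\bV^I$ and $\chi$ can be dispensed with. Put $\nu:=\sqrt2\,m$ and consider
\begin{align}\label{SII}
S_{\rm II}={}&\frac12\int\bH(\cO-m^2)\bH+\int\bH\Big(n\cdot G(\Psi)+i\nu(\Psi-\bar\Psi)\Big)\notag\\
&+\Big\{\int_c\Big(-\frac32\Psi\,\omega(\Psi)+\frac12(m^2-i\nu s)\Psi^2\Big)+\cc\Big\}~.
\end{align}
Introduce the chiral scalars
\begin{equation}
h:=\Db\bH~,\quad e:=h-s\Psi~,\quad \omega_1:=\omega(\Psi)~,\quad
\omega_2:=\omega(i\Psi)~,\quad f:=\Db N\bH-\omega_1~.
\end{equation}
The last three are reduced, and $K\Psi=\omega_1-i\omega_2$, $\Db\bar\Psi=\omega_1+i\omega_2$. The equations of motion are
\begin{subequations}
\begin{gather}
(\cO-m^2)\bH+n\cdot G(\Psi)+i\nu(\Psi-\bar\Psi)=0~,\label{IIa}\\
f-2\omega_1+i\nu e+m^2\Psi=0~.\label{IIb}
\end{gather}
\end{subequations}
Acting on (\ref{IIa}) with $A^I$ and using (\ref{master}) and (\ref{AnG}) gives
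\begin{equation}\label{conII}
m^2A^I\bH=-G^I(e)+i\nu A^I\Psi-n^I\big(\bar f+i\nu s\bar\Psi\big)~.
\end{equation}

By (\ref{IIb}), $i\nu e+m^2\Psi$ is reduced. The second relation in (\ref{red}) then gives $\nu\,\omega(e)=m^2\omega_2$, that is
\begin{equation}\label{we}
2\,\omega(e)=\nu\,\omega_2~.
\end{equation}
Contracting (\ref{conII}) with $\frac23d^I$ and conjugating, we obtain
\begin{equation}\label{hII}
m^2h=-2\,\omega(e)-i\nu\,\Db\bar\Psi=-i\nu\,\omega_1~.
\end{equation}
Thus $i\nu h=2\omega_1$, and (\ref{IIb}) reduces to
\begin{equation}\label{fII}
f=-(m^2-i\nu s)\Psi\qquad\Longrightarrow\qquad \omega(f)=-m^2\omega_1+\nu s\,\omega_2~.
\end{equation}
Finally, contract (\ref{conII}) with $n^I$ and apply $\Db$. Using (\ref{DnG}), (\ref{we}), (\ref{fII}) and $\Db\bar f=\omega(f)$,
\begin{align}
m^2(f+\omega_1)&=-2s\,\omega(e)+i\nu s\big(K\Psi-\Db\bar\Psi\big)-\omega(f)\notag\\
&=-\nu s\,\omega_2+2\nu s\,\omega_2+m^2\omega_1-\nu s\,\omega_2=m^2\omega_1~.
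\end{align}
Hence $f=0$. Then $\Psi=0$ by (\ref{fII}), $h=0$ by (\ref{hII}), and $A^I\bH=0$ by (\ref{conII}). Eq.\ (\ref{IIa}) becomes the wave equation. Conversely, (\ref{shell}) and $\Psi=0$ solve both equations. \emph{The action (\ref{SII}) therefore also yields exactly (\ref{shell}), on every background (\ref{alg}).}

\subsection{Necessity of an auxiliary superfield}

Let $\cK$ be any real Lorentz-scalar polynomial in the flat covariant derivatives with constant coefficients. It may have any order and may break the $R$-symmetry. We show that $\cK\bH=0$ cannot have the same smooth solutions as (\ref{shell}) with $m\neq0$. The argument is in the spirit of the supertrace mass formula \cite{FGP}.

Complexify $\bH$ and take its space-time dependence to be $e^{-i\lambda x^0}$, with $\lambda\neq0$ complex. The eight spinor derivatives are then $\sqrt\lambda$ times the generators of a fixed Clifford algebra, and the superfields form 16 copies of its irreducible $(8|8)$-dimensional module. Under rotations this module is $(1)\oplus4\,(\frac12)\oplus5\,(0)$, and the constraints in (\ref{shell}) select the first summand. The operator $\cK$ is Grassmann even and commutes with rotations. Its determinant $f_Y(\lambda)$ on the multiplicity space of spin $Y$ is therefore a polynomial, and
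\begin{equation}
{\rm Ber}\,\cK=f_1^3\,f_0\,/f_{1/2}^2~.
\end{equation}

Suppose the solutions agree. A non-zero constant does not solve (\ref{shell}), so $\cK$ has a constant term $c\neq0$, and no $f_Y$ vanishes at $\lambda=0$. For $\lambda\neq0$, the polynomials $f_0$ and $f_{1/2}$ have no zeros, while $f_1$ vanishes exactly at $\pm m$. Hence
\begin{equation}
{\rm Ber}\,\cK=(1-\lambda/m)^{3j}(1+\lambda/m)^{3k}~,\qquad j,k\geq1~,
\end{equation}
and the coefficient of $\lambda^2$ in $\ln{\rm Ber}\,\cK$ is $-3(j+k)/(2m^2)\neq0$.

On the other hand, the coefficient of $\lambda^r$ in $\ln(\cK/c)$ has degree at most $2r$ in the Clifford generators. The supertrace of any product of fewer than eight generators vanishes. Thus $\ln{\rm Ber}\,\cK={\rm Str}\ln(\cK/c)=O(\lambda^4)$, a contradiction.

\section{The partially massless action}

Let $s\neq0$. As $m^2\to-2s^2$, the coefficient $\rho$ in (\ref{br1}) diverges, and $\chi$ decouples after rescaling by $|\rho|^{-1/2}$. Dropping it leaves
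\begin{equation}\label{SPM}
S_{\rm PM}=S_0+s^2\int\bH^2-s^2\Big\{\int_c\Psi^2+\cc\Big\}~,
\end{equation}
with the equations of motion
\begin{equation}\label{eomPM}
E_H=-2s^2\bH~,\qquad E^I_V=0~,\qquad E_\Psi=2s^2\Psi~.
\end{equation}
\emph{On every background (\ref{alg}), this action is invariant under}
\begin{equation}\label{PM}
\delta\bH=2N\Lambda-2s(\Lambda+\bar\Lambda)~,\qquad
\delta\Psi=(K-2s^2)\Lambda~,\qquad \delta\bW=2s\,\delta\Psi~,
\end{equation}
\emph{where $\Lambda$ is the field strength of an arbitrary off-shell vector multiplet.}

Since the action is quadratic, it is enough to show that (\ref{PM}) solves (\ref{eomPM}) identically in $\Lambda$. By (\ref{DnG}) and (\ref{red}), the transformation (\ref{gauge}) with $\Omega^I=n^I(\Lambda-2\bar\Lambda)$ produces the stated $\delta\bH$, together with $\delta\Psi=K\Lambda$ and $\delta\bW=2sK\Lambda$. It does not contribute to the gauge-invariant expressions (\ref{E}). The rest of (\ref{PM}) is the shift $\delta\Psi=-2s^2\Lambda$, $\delta\bW=-4s^3\Lambda$, which gives
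\begin{subequations}
\begin{align}
\delta E_H&=-4s^2N\Lambda+4s^3(\Lambda+\bar\Lambda)=-2s^2\,\delta\bH~,\\
\delta E_V^I&=4s^3A^I\Lambda-4s^3A^I\Lambda=0~,\\
\delta E_\Psi&=2s^2K\Lambda-4s^4\Lambda=2s^2\,\delta\Psi~,
\end{align}
\end{subequations}
as required.

On shell $\Psi$ is reduced, and (\ref{noether}) gives $A^I\bH=n^I\bar\Psi$. Hence $\Db N\bH=K\Psi$, and the last equation in (\ref{eomPM}) reads $\bW=2s\Psi$. The gauge $\Psi=0$ is reached by solving the wave equation $(K-2s^2)\Lambda=-\Psi$. In that gauge (\ref{eomPM}) reduces to (\ref{shell}) with $m^2=-2s^2$, and the residual gauge parameters obey $K\Lambda=2s^2\Lambda$.

\section{Discussion}

We have extended the linearized action of \cite{BK1,BK2} to all solutions of pure $\cN=2$ supergravity, and we have constructed the massive extensions asked for in \cite{BK1}. The derivations use only local operator identities. They therefore cover modes with vanishing $\Box$, which a superprojector analysis would miss. The super-Weyl tensor appears neither in (\ref{prod}) nor on the right of (\ref{master}). This is why the same mass terms work on every background.

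The massive models couple directly to a conformal supercurrent. If $\int\bH{\cal J}$ with $A^I{\cal J}=0$ is added to (\ref{SI}) or (\ref{SII}), the source drops out of (\ref{conI}) and (\ref{conII}). The auxiliary superfields still vanish, the constraints are unchanged, and $(\Box_W-m^2)\bH=-{\cal J}$.

In AdS, the residual gauge parameter of section 5 is a massive vector multiplet with $8+8$ states. Subtracting these from $24+24$ suggests $16+16$ states, and we expect (\ref{SPM}) to describe the short partially massless spin-2 multiplet of \cite{BGHR}. We have not established this identification at the level of representations.

All our actions are quadratic, and the background is fixed. We make no claim about back-reaction or self-interactions, which are strongly constrained already for $\cN=1$ \cite{BCDL}. It would be useful to reduce the curvature term in (\ref{boxW}) to components and compare it with the non-minimal couplings found there.

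\appendix
\section{Details of the operator identities}

\subsection{Adapted frame}

Choose the $SU(2)$ gauge $n^{12}=i$, $n^{11}=n^{22}=0$. Then
\begin{equation}
n\cdot X=-iX^{12}~,\qquad
X\cdot Y=\tfrac12\big(X^{11}Y^{22}+X^{22}Y^{11}\big)+(n\cdot X)(n\cdot Y)~.
\end{equation}
Also $S^{kl}J_{kl}=-isQ$, where the charge $Q$ counts upper indices 1 minus upper indices 2. Put
\begin{equation}
a_\al=\cD^1_\al~,\quad b_\al=\cD^2_\al~,\quad
\bar a_\ad=\bar\cD^1_\ad~,\quad \bar b_\ad=\bar\cD^2_\ad~,\quad
\nabla_{\al\ad}=2i\cD_{\al\ad}~.
\end{equation}
Note that $\bar a$ is conjugate to $b$, not to $a$. The only non-zero anticommutators are
\begin{subequations}\label{ab}
\begin{align}
\{a_\al,b_\beta\}&=4isM_{\al\beta}+2\ve_{\al\beta}\big(\bar W^{\gd\dd}\bar M_{\gd\dd}-isQ\big)~,\\
\{\bar a_\ad,\bar b_\bd\}&=-4is\bar M_{\ad\bd}-2\ve_{\ad\bd}\big(W^{\gamma\delta}M_{\gamma\delta}-isQ\big)~,\\
\{a_\al,\bar b_\ad\}&=-\{b_\al,\bar a_\ad\}=\nabla_{\al\ad}~,
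\end{align}
\end{subequations}
and $\nabla^{\al\ad}\nabla_{\al\ad}=8\Box$, with $\Box=\cD^a\cD_a$. The algebra is invariant under the \emph{flip}
\[
(a,b,\bar a,\bar b,s,Q)\to(b,-a,\bar b,-\bar a,-s,-Q)~.
\]

We write $p=d^{11}=\frac14a^2$, $q=d^{22}=\frac14b^2$, $\bar p=\bar d^{11}=\frac14\bar a^2$ and $\bar q=\bar d^{22}=\frac14\bar b^2$. On neutral scalars
\begin{equation}\label{tt}
t=-\tfrac i4a^\al b_\al=-\tfrac i4b^\al a_\al~,\qquad
\bar t=-\tfrac i4\bar a_\ad\bar b^\ad=-\tfrac i4\bar b_\ad\bar a^\ad~.
\end{equation}
Since $a_\al p=b_\al q=0$, it follows that
\begin{equation}\label{tp}
t\,p\,V=t\,q\,V'=0
\end{equation}
for Lorentz scalars $V$ and $V'$ of charges $-2$ and $+2$.

For every isotwistor $v_i$, the derivatives $v_i\cD^i_\al$ and $v_i\bar\cD^i_\ad$ anticommute. Hence $[d^{(ij},\bar d^{kl)}]=0$, whose $1122$ component is
\begin{equation}\label{comm}
4[t,\bar t]=[p,\bar q]+[q,\bar p]~.
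\end{equation}

\subsection{Derivation of (\ref{prod})}

Let $L^{ij}$ be a complex triplet with $\cD^{(i}_\al L^{jk)}=0$, and let $F=n\cdot L$. The constraint reads
\begin{equation}\label{lin}
a_\al L^{11}=b_\al L^{22}=0~,\qquad
a_\al F=\tfrac i2b_\al L^{11}~,\qquad b_\al F=\tfrac i2a_\al L^{22}~.
\end{equation}
Using $\{a^\al,b_\al\}L^{11}=-8isL^{11}$, we obtain
\begin{equation}
pL^{11}=0~,\qquad qL^{11}=pL^{22}=2tF~,\qquad pF=sL^{11}~,\qquad tL^{11}=-sL^{11}~.
\end{equation}
These relations and their flips are the components of
\begin{equation}\label{AL}
A^IL^J=s\,n^JL^I+\delta^{IJ}\,tF~.
\end{equation}
The two expressions for $2tF$ show that it is antichiral.

The triplet $L^I=A^IU$ obeys (\ref{lin}). Indeed, (\ref{ab}) gives $\{a_\gamma,b_\al\}a_\beta U=4is\,\ve_{\beta\gamma}a_\al U$, and therefore $b_\al pU=p\,b_\al U-2is\,a_\al U$. Also $a_\al tU=\frac i2p\,b_\al U$. Together with the flip, this gives
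\begin{equation}\label{aN}
a_\al NU=\tfrac i2b_\al\,pU~,\qquad b_\al NU=\tfrac i2a_\al\,qU~.
\end{equation}
So $2tN=pq=qp$ maps scalars to antichiral scalars. The antichiral projector $\Delta$ of \cite{KTM} is also a polynomial in $\cD^i_\al$ and $S^{ij}$, has the same quartic term, and annihilates constants. The two can differ only by a multiple of $st$, which antichirality excludes. Hence
\begin{equation}
\Delta=2tN=pq=qp~,
\end{equation}
and (\ref{AL}) becomes (\ref{AA}).

For chiral $\phi$, the triplet $A^I\phi$ also obeys $\bar\cD^{(i}_\ad L^{jk)}=0$, by the remark preceding (\ref{comm}). The conjugate of (\ref{AL}) then gives (\ref{AbA}), with $K\phi=\bar pq\phi$ chiral. Since $q$ and $\bar q$ commute, $K\Db U=\bar p\,q\,\bar q\,\bar p\,U=\Db\,q\bar p\,U$. Therefore
\[
\int_c\phi\,K\Db U=\int\phi\,q\bar p\,U=\int UK\phi=\int_c(\Db U)\,K\phi~.
\]
Every chiral scalar is locally of the form $\Db U$, so $K$ is symmetric.

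\subsection{Derivation of (\ref{master})}

On neutral scalars define
\begin{equation}
P_+=\tfrac14a^\al\bar q\,a_\al~,\quad P_-=\tfrac14b^\al\bar p\,b_\al~,\quad
\varpi=\tfrac14W^{\al\beta}a_\al b_\beta~,\quad
\bar\varpi=-\tfrac14\bar W^{\ad\bd}\bar a_\ad\bar b_\bd~,
\end{equation}
so that $\Box_W=\Box-2\varpi-2\bar\varpi$. From (\ref{ab}) and the Jacobi identity,
\begin{subequations}
\begin{gather}
[b_\al,\bar a^2]=\{\nabla_\al{}^\ad,\bar a_\ad\}~,\label{J1}\\
[\nabla_{\al\ad},b_\beta]=-[\{a_\al,b_\beta\},\bar b_\ad]~,\qquad
[\nabla_{\al\ad},\bar a_\bd]=-[\{\bar a_\bd,\bar b_\ad\},a_\al]~.\label{J2}
\end{gather}
\end{subequations}

We first eliminate $\Box$ from $\cO$. By (\ref{J1}),
\begin{equation}
16\big(\{q,\bar p\}-2P_-\big)=-\big\{b_\al,\{\nabla^{\al\ad},\bar a_\ad\}\big\}
=16\Box+Z^\ad\bar a_\ad-\bar a_\ad Z^\ad~,
\end{equation}
where, by (\ref{J2}),
\begin{equation}
Z^\ad:=[\nabla^{\al\ad},b_\al]
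=-4\big(\bar W^{\ad\bd}\bar b_\bd+is\,\bar b^\ad\big)
+4\big(\bar b^\ad\bar W^{\bd\gd}\big)\bar M_{\bd\gd}~.
\end{equation}
The last term annihilates $U$. By (\ref{DW}) it also drops out of $Z^\ad\bar a_\ad U$. Thus $\bar a_\ad Z^\ad U=-Z^\ad\bar a_\ad U=16(\bar\varpi+s\bar t)U$. Including the flipped relation, we have on neutral scalars
\begin{equation}
\{q,\bar p\}-2P_-=\{p,\bar q\}-2P_+=\Box-2\bar\varpi-2s\bar t~.
\end{equation}
Since $\{d^I,\bar d^I\}=\frac12\{p,\bar q\}+\frac12\{q,\bar p\}+\{t,\bar t\}$, the operator (\ref{O}) becomes
\begin{equation}\label{OR}
\cO=-R-2\bar Nt-\Delta-\Db~,\qquad R:=P_++P_-+2\varpi+2t\bar t~.
\end{equation}

Next we show that
\begin{equation}\label{RA}
R\,A\cdot\Omega=\Delta\,\bar d\cdot\Omega~,
\end{equation}
treating the three terms of $A\cdot\Omega=\frac12p\,\Omega^{22}+\frac12q\,\Omega^{11}+N(n\cdot\Omega)$ in turn.

Let $F=pV$, with $V=\Omega^{22}$. Then $a_\al F=0$, so $P_+F=\varpi F=0$. The second relation in (\ref{J2}) gives $[\nabla_{\al\ad},\bar a_\bd]F=0$. Using (\ref{J1}) and (\ref{tt}),
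\begin{equation}
P_-F=q\bar pF+\tfrac18b^\al\nabla_{\al\ad}\bar a^\ad F~,\qquad
2t\bar tF=-\tfrac18b^\al a_\al\bar b_\ad\bar a^\ad F=-\tfrac18b^\al\nabla_{\al\ad}\bar a^\ad F~.
\end{equation}
Hence $R\,pV=q\bar p\,pV=qp\,\bar pV=\Delta\bar pV$. The flip gives the term with $\Omega^{11}$.

Now let $F=NU$, with $U=n\cdot\Omega$. By (\ref{aN}), $\varpi F$ is proportional to $W^{\al\beta}a_\al a_\beta\,qU=0$, and
\begin{equation}
P_+F=\tfrac i8a^\al b_\al\,\bar qp\,U=-\tfrac12t\,\bar qp\,U~,\qquad
P_-F=-\tfrac12t\,\bar pq\,U~.
\end{equation}
Using (\ref{comm}) and then (\ref{tp}),
\begin{equation}
RNU=t\Big(2\bar tN-\tfrac12\bar qp-\tfrac12\bar pq\Big)U
=t\Big(2N\bar t-\tfrac12p\bar q-\tfrac12q\bar p\Big)U=\Delta\bar t\,U~.
\end{equation}
This proves (\ref{RA}).

Finally, (\ref{tp}) gives $2t\,A\cdot\Omega=\Delta(n\cdot\Omega)$, and applying $N$ gives $\Delta A\cdot\Omega=s\Delta(n\cdot\Omega)$. Substituting in (\ref{OR}),
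\begin{equation}\label{OA}
\cO\,A\cdot\Omega=-\Db\,A\cdot\Omega-\Delta\,\bar A\cdot\Omega-\bar N\Delta(n\cdot\Omega)~.
\end{equation}
Multiplying by $U$ and integrating by parts yields (\ref{master}).

\subsection{Reduced chiral superfields}

Evaluate $\bar A^I\cO\,A\cdot\Omega$ once from (\ref{OA}) and once from the conjugate of (\ref{master}). By (\ref{AA}) and the two relations preceding (\ref{OA}), the results agree term by term except for one pair, so that
\begin{equation}\label{bianchi}
A^I\Db\,A\cdot\Omega=\bar A^I\Delta\,\bar A\cdot\Omega~.
\end{equation}
For real $\Omega^I=V^I$ this says that $\Db A\cdot V$ is reduced. It is the known Bianchi identity for Mezincescu's prepotential in curved superspace (see \cite{BK2}), and so provides a check on (\ref{master}).

Contracting (\ref{bianchi}) with $\frac23\bar d^I$ gives $K\Db A\cdot\Omega=\Db\Delta\bar A\cdot\Omega$. Multiply by a chiral $\phi$, integrate over the chiral subspace and use the symmetry of $K$. The result is $A^IK\phi=\bar A^I\Delta\phi$. This relation and its conjugate show that $\omega(\phi)$ is reduced.

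\end{document}
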